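\documentclass[10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Instability of 2D semi-vortex solitons]{Instability and symmetry breaking of 2D semi-vortex solitons \\ in spin-orbit coupled Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

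\begin{abstract}
We study the 2D focusing Gross--Pitaevskii system with Rashba spin-orbit coupling. Numerical work has indicated that its semi-vortex solitons are stable ground states at every mass below the collapse threshold, as long as the self-attraction dominates the cross-attraction. We prove that this is false at small mass. Small semi-vortices of any given charge are linearly and orbitally unstable, with exponentially small growth rates that we compute, and the ground states are not rotationally symmetric. We also prove that the numerical prediction is correct close to collapse when the two couplings are nearly equal. The ground state is then unique up to symmetries, and it changes from a semi-vortex to a mixed mode exactly when the couplings coincide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A planar Bose--Einstein condensate with attractive contact interactions has no stable soliton in free space: an arbitrarily small perturbation can make the Townes soliton collapse or spread. In 2014, Sakaguchi, Li and Malomed \cite{SLM} found numerically that Rashba spin-orbit coupling removes this obstruction in a two-component gas. They obtained rotationally symmetric solitons with a vortex in one component, called \emph{semi-vortices}, and reflection symmetric ones, called \emph{mixed modes}. They concluded that the semi-vortex is the ground state when the self-attraction is the stronger coupling, that the mixed mode is the ground state otherwise, and that these modes are stable with no lower threshold on the mass. This picture underlies a large literature, see e.g.\ \cite{Deng,Jiang,Malomed}.

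The rigorous theory is recent. Inui \cite{Inui} constructed semi-vortices and ground states by minimization. He left open whether the semi-vortices are stable and whether the ground states are semi-vortices. In this paper we show that both answers are negative at small mass, and that both are positive in a regime close to collapse.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $D=-i\sigma_1\partial_1-i\sigma_2\partial_2$, so that $D^2=-\Delta$. The equation for $\psi=(\psi_1,\psi_2):\R\times\R^2\to\C^2$ is\footnote{The system of \cite{SLM} for $(\phi_+,\phi_-)$, with unit spin-orbit strength and no trap, becomes \eqref{GP} upon setting $\psi(t)=\sqrt2\,e^{-it}(\phi_+,-i\phi_-)(2t)$. Our masses are thus twice those of \cite{SLM}.}
\begin{equation}\label{GP}
i\partial_t\psi=(D-1)^2\psi-\Nc(\psi),\qquad \Nc(\psi)_j=\sum_{l=1}^2 g_{jl}|\psi_l|^2\psi_j,\qquad (g_{jl})=\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix}.
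\end{equation}
The parameter $\gamma\geq0$ is the ratio of cross- to self-attraction. Writing $\|\cdot\|$ for the $L^2$ norm, the mass $N=\|\psi\|^2$ and the energy
\[
\Ec(\psi)=\|(D-1)\psi\|^2-\frac12\int_{\R^2}W(\psi),\qquad W(\psi)=\sum_{j,l}g_{jl}|\psi_j|^2|\psi_l|^2,
\]
are conserved. A \emph{ground state} of mass $N$ is a minimizer for
\[
E(N):=\inf\left\{\Ec(\psi):\psi\in H^1(\R^2;\C^2),\ \|\psi\|^2=N\right\}.
\]
Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$ and $a_*=\|Q\|^2$. We have $\int Q^4=2a_*$, and $Q$ optimizes the Gagliardo--Nirenberg inequality \cite{Kwong,Wein83}
\begin{equation}\label{GN}
a_*\int_{\R^2}|u|^4\leq 2\|\nabla u\|^2\|u\|^2 .
\end{equation}
The collapse threshold is therefore $N_*=a_*/\max\{1,(1+\gamma)/2\}$.

Besides constant phases and translations, the symmetries of \eqref{GP} include
\[
\mathcal R_t\psi(x)=\diag(1,e^{it})\psi(R_{-t}x),\qquad \mathcal P\psi(x)=\sigma_1\psi(x_1,-x_2),
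\]
where $R_t$ is the rotation of angle $t$. The antilinear map $\mathcal T\psi=(-\overline{\psi_2},\overline{\psi_1})$ commutes with $D$, and $\mathcal T\psi\perp\psi$ pointwise. Hence, when $\gamma=1$, the energy and the mass are also invariant under
\begin{equation}\label{quat}
\psi\mapsto a\psi+b\,\mathcal T\psi,\qquad a,b\in\C,\quad |a|^2+|b|^2=1 .
\end{equation}
In polar coordinates, the joint eigenspaces of the rotations $\mathcal R_t$ are
\[
\Hc_n=\left\{\left(f_1(r)e^{in\theta},\,if_2(r)e^{i(n+1)\theta}\right)\in H^1(\R^2;\C^2)\right\},\qquad n\in\Z .
\]
A standing wave $e^{i\omega t}\psi$ of \eqref{GP} satisfies
\begin{equation}\label{stat}
\big((D-1)^2+\omega\big)\psi=\Nc(\psi).
\end{equation}
We call \emph{semi-vortex of charge $\ell$} any non-zero solution $\psi\in\Hc_\ell$ of \eqref{stat} with $\Ec(\psi)\leq0$. The fundamental semi-vortex of \cite{SLM} has $\ell=0$. We call \emph{mixed mode} a non-zero solution with $\mathcal P\psi=\psi$.

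The following is proved in \cite{Inui} for every $0<N<N_*$. Solutions of \eqref{GP} with mass $N$ are global in $H^1$. Ground states exist, and the set that they form is stable in $H^1$. For each $\ell$, the energy has a minimizer of mass $N$ in $\Hc_\ell$, and the minimum is negative. In particular, semi-vortices of every charge and of arbitrarily small mass exist.

\subsection{Instability at small mass}

Our main result applies to all semi-vortices, minimizing or not.

\begin{theorem}[\textbf{Instability of small semi-vortices}]\label{thm:inst}\mbox{}\\
Let $\gamma\geq0$ and $\ell\in\Z$. There is $N_0>0$ such that every semi-vortex $\psi$ of charge $\ell$ and mass $N\leq N_0$ has the following properties, where $o(1)\to0$ as $N\to0$.
\begin{enumerate}[label=(\roman*)]
\item Its frequency is $\omega=\kappa^2$ with
\[
\kappa=\exp\left(-\frac{4\pi+o(1)}{(3+\gamma)N}\right).
\]
\item The linearization of \eqref{GP} around $e^{i\omega t}\psi$ has at least $\frac14\kappa^{-1/4}$ linearly independent solutions that grow exponentially at rate $(y_\gamma+o(1))\kappa^2$. Here $y_\gamma>0$ is the constant defined by \eqref{root}.
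\item There are $\eta>0$ and initial data arbitrarily close to $\psi$ in $H^2$ whose solutions $\Psi$ satisfy
\[
\sup_{t>0}\ \inf_{s\in\R,\ y\in\R^2}\|\Psi(t)-e^{is}\psi(\cdot-y)\|\geq\eta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item[1.] This answers the stability question of \cite{Inui} at small mass, and contradicts the absence of a lower stability threshold reported in \cite{SLM}. Such a threshold was observed numerically for dipolar interactions in \cite{Jiang}, where it is contrasted with the contact case.
\item[2.] The growth rates that we find are exponentially small in $1/N$, and the unstable modes have exponentially large angular momentum. They would be hard to see in a simulation.
\end{enumerate}
\end{remark}

The proof goes as follows. The kinetic energy vanishes on a circle in momentum space. For small $\kappa$, the resolvent of $(D-1)^2$ at $-\kappa^2$ is therefore close to a rank one operator in each $\Hc_n$, as in the weak coupling analysis of linear operators with degenerate kinetic energy \cite{HS}. We prove a version of this fact that is uniform in $n$. It shows that a small semi-vortex is a Bessel function up to distance $1/\kappa$, and that each dyadic annulus below this scale contributes equally to the interaction. It also reduces the linearized problem at angular momentum $m$ to a $2\times2$ determinant. A perturbation with $m\approx\kappa^{-1/4}$ does not enter the region $r<m$, is out of phase with the soliton for $m<r<m^2$, and is in phase for $m^2<r<1/\kappa$. On a logarithmic scale these regions have relative sizes $\frac14$, $\frac14$ and $\frac12$. The limiting determinant can thus be computed, and it has an unstable zero.

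\subsection{Symmetry of the ground states}

We next describe the ground states at both ends of the interval $(0,N_*)$.

\begin{theorem}[\textbf{Symmetry breaking at small mass}]\label{thm:break}\mbox{}\\
Let $\gamma\geq0$. There are $N_1,c,C>0$ such that, for $0<N\leq N_1$,
\[
-CN^5\leq E(N)\leq -cN^5,
\]
and no translate of a ground state of mass $N$ belongs to any of the spaces $\Hc_n$.
\end{theorem}

\begin{theorem}[\textbf{Ground states close to collapse}]\label{thm:coll}\mbox{}\\
There is $\delta>0$ such that the following holds for $|\gamma-1|<\delta$ and $N_*-\delta<N<N_*$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma<1$, the ground state is unique up to phases, translations and $\mathcal P$. It is a semi-vortex of charge $0$, and this semi-vortex is orbitally stable in $H^1$.
\item If $\gamma>1$, the ground state is unique up to phases, translations and rotations. It is a mixed mode.
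\item If $\gamma=1$, the ground states are the images of one semi-vortex of charge $0$ under translations and \eqref{quat}. Moreover, as $N\nearrow a_*$,
\begin{equation}\label{law}
E(N)=-a_*+2\|xQ\|\,(a_*-N)^{1/2}+O(a_*-N).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item[1.] For $1-\delta<\gamma<1$, the minimizer in $\Hc_0$ is thus a stable ground state when $N$ is close to $N_*$, and an unstable excited state when $N$ is small.
\item[2.] Theorem \ref{thm:break} uses the comparison between Knapp packets and symmetric functions introduced by Lenzmann and Weth \cite{LW} for the biharmonic NLS equation, see also \cite{MO}. It does not by itself imply any instability.
\item[3.] The spin-orbit coupling is a constant non-abelian gauge potential. At the collapse scale its curvature acts as a harmonic trap. This was shown for a constant magnetic field by Dinh, Nguyen and Rougerie \cite{DNR}, and \eqref{law} has the same form as their expansion and as that of \cite{GS} for a trap. As in \cite{BNV,DNR}, we rely on the non-degeneracy of $Q$.
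\item[4.] The constants $N_0,N_1,\delta$ are not explicit. We do not treat intermediate masses, which include those simulated in \cite{SLM}, nor the collapse regime for $\gamma$ far from $1$.
\end{enumerate}
\end{remark}

\section{Instability of small semi-vortices}\label{S2}

In this section constants may depend on $\gamma$ and $\ell$, but never on $\kappa$, $n$ or $m$. We write $B_R$ for the disk of radius $R$, and
\[
H_\kappa=(D-1)^2+\kappa^2,\qquad \|u\|_\kappa^2=\langle u,H_\kappa u\rangle,\qquad \Lambda=\log(1/\kappa).
\]
Note that $\frac12|u|^4\leq W(u)\leq(1+\gamma)|u|^4$.

\subsection{The profile of a small semi-vortex}

We need some classical facts on the Bessel functions $J_n$, $n\in\Z$. We have $2J_n'=J_{n-1}-J_{n+1}$, $|J_n|\leq1$, $|J_n(r)|\leq (r/2)^{|n|}/|n|!$, and
\begin{equation}\label{bessel}
\int_0^RJ_n(r)^2\,r\,dr\leq CR,\qquad |J_n(r)|\leq r^{-1/3}.
\end{equation}
The first bound in \eqref{bessel} is the Agmon--H\"ormander estimate \cite{AH} for the Fourier transform of the density $e^{in\theta}$ on the unit circle. The second is in \cite{Landau}. Stationary phase in Bessel's integral gives Debye's formula \cite[Chapter~8]{Watson}: uniformly for $r\geq2|n|$,
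\[
J_n(r)=\sqrt{\frac2{\pi r}}\left(\cos\Phi_n(r)+O\Big(\frac{1+|n|}r\Big)\right),\qquad \Phi_n(r)=\sqrt{r^2-n^2}-n\arccos\frac nr-\frac\pi4 .
\]
Since $\partial_n\Phi_n=-\pi/2+O(|n|/r)$ and $\Phi_{-m}=\Phi_m+m\pi$, we obtain, for fixed $j\in\Z$, even $m\geq0$ and $r\geq2(m+|j|)$,
\begin{equation}\label{debye}
J_{j\pm m}(r)=\sqrt{\frac2{\pi r}}\left(\cos\Big(\Phi_m(r)-\frac{j\pi}2\Big)+O\Big(\frac{1+m}r\Big)\right).
\end{equation}

The function $e_n(x)=\big(J_n(r)e^{in\theta},\,iJ_{n+1}(r)e^{i(n+1)\theta}\big)$ satisfies $De_n=e_n$. By the Hankel transform, every $u\in\Hc_n$ can be written as
\begin{equation}\label{hankel}
u(x)=\int_\R\hat u(k)\,e_n(kx)\,dk,\qquad \|u\|^2=4\pi\int_\R|\hat u(k)|^2\frac{dk}{|k|},
\end{equation}
and $D$ acts on $\hat u$ as multiplication by $k$. With $I=(1/2,3/2)$, we set
\[
\tau(u)=\int_I\hat u(k)\,dk,\qquad \tilde e_n=e_n\mathbf 1_{B_{1/\kappa}},\qquad u^\flat=\mathbf 1_I(D)u,\qquad u^\sharp=u-u^\flat .
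\]

\begin{lemma}[\textbf{Rank one approximation}]\label{lem:rank}\mbox{}\\
Let $0<\kappa\leq1/4$. For all $n\in\Z$ and $u\in\Hc_n$,
\begin{equation}\label{rank}
|\tau(u)|^2\leq \frac C\kappa\|u\|_\kappa^2,\qquad \int_{\R^2}\frac{|\tilde e_n|^2}{|x|}\leq C\Lambda,\qquad \int_{\R^2}\frac{|u-\tau(u)\tilde e_n|^2}{|x|}\leq\frac C\kappa\|u\|_\kappa^2 .
\end{equation}
For $u\in\Hc_\ell$ we have in addition
\begin{equation}\label{point}
|u|+|\tau(u)e_\ell|\leq\frac{C\|u\|_\kappa}{(\kappa|x|)^{1/2}},\qquad |u-\tau(u)e_\ell|\leq C\big(1+|x|^{-1/2}\big)\|u\|_\kappa,
\end{equation}
and
\begin{equation}\label{L4}
\|u-\tau(u)\tilde e_\ell\|_{L^4}^4\leq C\kappa^{-2}\|u\|_\kappa^4 .
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\|u^\sharp\|_{H^1}\leq C\|u\|_\kappa$. By \eqref{hankel} and Cauchy--Schwarz, for all $R>0$,
\begin{equation}\label{CS}
\int_I|\hat u|\,dk\leq C\kappa^{-1/2}\|u\|_\kappa,\qquad \int_I|\hat u(k)|\min\{1,R|k-1|\}\,dk\leq CR^{1/2}\|u\|_\kappa .
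\end{equation}
This gives the first bound in \eqref{rank}. The second follows from \eqref{bessel} by summing over dyadic annuli. Next,
\[
u^\flat-\tau(u)e_n=\int_I\hat u(k)\big(e_n(k\,\cdot)-e_n\big)\,dk .
\]
Applying \eqref{bessel} to $J_n$ and $J_n'$, we find for $k\in I$
\[
\|e_n(k\,\cdot)-e_n\|_{L^2(B_R)}\leq CR^{1/2}\min\{1,R|k-1|\}.
\]
Hence $\|u-\tau(u)e_n\|_{L^2(B_R)}\leq CR\|u\|_\kappa$ for $R\geq1$. Summing over dyadic annuli, the region $1\leq|x|\leq1/\kappa$ contributes at most $C\kappa^{-1}\|u\|_\kappa^2$ to the last integral in \eqref{rank}. The region $|x|>1/\kappa$ contributes at most $\kappa\|u\|^2\leq\kappa^{-1}\|u\|_\kappa^2$. On $B_1$ we use $|e_n(kx)-e_n(x)|\leq C|k-1|$ for $u^\flat$, and the H\"older and Sobolev inequalities for $u^\sharp$. This proves \eqref{rank}.

For the fixed index $\ell$ and $k\in I$ we have
\[
|e_\ell(kx)|\leq C|x|^{-1/2},\qquad |e_\ell(kx)-e_\ell(x)|\leq C|x|^{-1/2}\min\{1,|x||k-1|\}.
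\]
Since $|u^\sharp|$ is radial, we also have $|u^\sharp(x)|\leq C|x|^{-1/2}\|u^\sharp\|_{H^1}$. Thus \eqref{point} follows from \eqref{CS}. Finally, \eqref{L4} is the product of the first bound in \eqref{point}, squared, and the last bound in \eqref{rank}.
\end{proof}

\begin{lemma}[\textbf{Amplitude and frequency}]\label{lem:prof}\mbox{}\\
Let $\psi$ be a semi-vortex of charge $\ell$ and mass $N$. Then $\omega=\kappa^2>0$. As $N\to0$ we have $\kappa\to0$ and
\begin{equation}\label{prof}
|\tau(\psi)|^2=\frac{2\pi+o(1)}{3+\gamma}\,\frac\kappa\Lambda,\qquad \|\psi\|_\kappa^2\leq C\frac{\kappa^2}\Lambda,\qquad N=\frac{4\pi+o(1)}{(3+\gamma)\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\int W(\psi)$. Testing \eqref{stat} with $\psi$ gives $\|(D-1)\psi\|^2+\omega N=S$, hence $\Ec(\psi)=S/2-\omega N$. Since $\Ec(\psi)\leq0$, we get $\omega=\kappa^2>0$ and
\begin{equation}\label{S}
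S=\|\psi\|_\kappa^2\leq2\kappa^2N .
\end{equation}
If $\kappa\geq\kappa_0>0$, then $\|\nabla\psi\|^2\leq C(\kappa_0)S$, and \eqref{GN} gives $S\leq C(\kappa_0)NS$. This is impossible for small $N$, so $\kappa\to0$.

We fix the phase of $\psi$ so that $A:=\tau(\psi)\geq0$. By \eqref{L4} and \eqref{S},
\begin{equation}\label{psiL4}
\|\psi-A\tilde e_\ell\|_{L^4}^4\leq CNS=o\big(\|\psi\|_{L^4}^4\big).
\end{equation}
In particular $A>0$. The mean value of $\cos^4+\sin^4+2\gamma\cos^2\sin^2$ is $(3+\gamma)/4$, so \eqref{debye} with $m=0$ yields
\[
\int W(\tilde e_\ell)=b\Lambda+O(1),\qquad b=\frac{2(3+\gamma)}\pi .
\]
Therefore $S=A^4b\Lambda(1+o(1))$.

Define $\chi\in\Hc_\ell$ by $\hat\chi(k)=\frac{k}{4\pi}\big((k-1)^2+\kappa^2\big)^{-1}\mathbf 1_I(k)$. Then $\langle\chi,H_\kappa u\rangle=\tau(u)$ for all $u\in\Hc_\ell$, and
\[
\|\chi\|_\kappa^2=\tau(\chi)=\frac{1+o(1)}{4\kappa},\qquad \kappa^2\|\chi\|^2=\frac{1+o(1)}{8\kappa}.
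\]
By \eqref{L4}, $\|\chi-\tau(\chi)\tilde e_\ell\|_{L^4}^4\leq C\kappa^{-4}=o\big(\|\tau(\chi)\tilde e_\ell\|_{L^4}^4\big)$. We test \eqref{stat} with $\chi$, and use \eqref{psiL4} and H\"older's inequality, to obtain
\[
A=\langle\chi,\Nc(\psi)\rangle=\tau(\chi)A^3b\Lambda(1+o(1)).
\]
Hence $A^2=(4+o(1))\kappa/(b\Lambda)$ and $S=(16+o(1))\kappa^2/(b\Lambda)$. It follows that
\[
\big\|\psi-A\chi/\tau(\chi)\big\|_\kappa^2=S-A^2/\tau(\chi)=o(S).
\]
Since $\kappa^2\|\chi\|^2=(\frac12+o(1))\|\chi\|_\kappa^2$, we conclude that $\kappa^2N=(\frac12+o(1))S$. This proves \eqref{prof}.
\end{proof}

\subsection{The unstable modes}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Part (i) is contained in Lemma \ref{lem:prof}. We keep the normalization $A=\tau(\psi)>0$. By elliptic regularity $\psi$ lies in every Sobolev space. Inserting $\Psi=e^{i\kappa^2t}(\psi+v)$ in \eqref{GP} and keeping the linear terms gives
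\begin{equation}\label{lin}
i\partial_tv=H_\kappa v-V_1v-V_2\overline v,
\end{equation}
where
\[
(V_1)_{jl}=\delta_{jl}\sum_{k}g_{jk}|\psi_k|^2+g_{jl}\psi_j\overline{\psi_l},\qquad (V_2)_{jl}=g_{jl}\psi_j\psi_l .
\]
We fix an even integer $m\in[\kappa^{-1/4},2\kappa^{-1/4}]$. All estimates below are uniform in $m$.

\medskip\noindent{\bf Step 1. Reduction to a determinant.}
The matrix $V_1$ preserves each $\Hc_n$, and $v\mapsto V_2\overline v$ maps $\Hc_{\ell\mp m}$ to $\Hc_{\ell\pm m}$. We look for solutions of \eqref{lin} of the form
\begin{equation}\label{mode}
v=e^{-i\kappa^2zt}p+e^{i\kappa^2\overline zt}q,\qquad p\in\Hc_{\ell+m},\quad q\in\Hc_{\ell-m},\quad \ima z>0 .
\end{equation}
Let $X=\Hc_{\ell+m}\times\overline{\Hc_{\ell-m}}$, with the norm induced by $\|\cdot\|_\kappa$. The equation for $U=(p,\overline q)\in X$ is $\mathbb H(z)U=\mathbb VU$, where
\[
\mathbb H(z)=\begin{pmatrix}H_\kappa-\kappa^2z&0\\0&\overline{H_\kappa}+\kappa^2z\end{pmatrix},\qquad
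\mathbb V=\begin{pmatrix}V_1&V_2\\ \overline{V_2}&\overline{V_1}\end{pmatrix}.
\]
By \eqref{hankel}, $\mathbb H(z):X\to X^*$ has an inverse that is bounded uniformly in $\kappa$, for $z$ in any compact subset of the upper half-plane.

Define the linear map $T:X\to\C^2$ by $TU=(\tau(p),\overline{\tau(q)})$. By \eqref{rank}, $\|T\|\leq C\kappa^{-1/2}$. Let $M$ be the Hermitian $2\times2$ matrix with entries
\[
M_{jl}=\kappa^{-1}\langle \mathbf e_j,\mathbb V\mathbf e_l\rangle,\qquad \mathbf e_1=(\tilde e_{\ell+m},0),\quad \mathbf e_2=(0,\overline{\tilde e_{\ell-m}}).
\]
By \eqref{point} and \eqref{prof},
\begin{equation}\label{Vbound}
|\mathbb V(x)|\leq C|\psi(x)|^2\leq\frac{C\kappa}{\Lambda|x|}.
\end{equation}
In the form $\langle U',\mathbb VU\rangle$ we replace $U$ by $\sum_j(TU)_j\mathbf e_j$, and likewise $U'$. Using \eqref{Vbound}, \eqref{rank} and Cauchy--Schwarz, the error is at most $C\Lambda^{-1/2}\|U'\|_X\|U\|_X$. That is,
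\[
\mathbb V=\kappa\,T^*MT+\mathbb W,\qquad \|\mathbb W\|_{X\to X^*}\leq C\Lambda^{-1/2}.
\]
For $z$ in a compact subset of the upper half-plane and $\kappa$ small, the matrix
\[
G(z)=\kappa\,T(\mathbb H(z)-\mathbb W)^{-1}T^*
\]
is thus well defined and holomorphic. It differs by $O(\Lambda^{-1/2})$ from $\kappa T\mathbb H(z)^{-1}T^*$. The latter is diagonal, with entries
\[
\frac\kappa{4\pi}\int_I\frac{k\,dk}{(k-1)^2+\kappa^2(1\mp z)}=\frac{1}{4\sqrt{1\mp z}}+o(1).
\]
Suppose that $c=MG(z)c$ for some $c\in\C^2\setminus\{0\}$. Then $U=\kappa(\mathbb H(z)-\mathbb W)^{-1}T^*c$ satisfies $MTU=c$. Hence $U\neq0$ and $\mathbb H(z)U=\mathbb VU$. It therefore suffices to find a zero of $\det(1-MG(z))$.

\medskip\noindent{\bf Step 2. The limit of $M$.}
We first replace $\psi$ by $Ae_\ell$ in the definition of $M$. By \eqref{point}, the resulting error is at most
\[
C\kappa^{-1}\|\psi\|_\kappa^2\sum_\pm\int_{B_{1/\kappa}}\frac{1+|x|^{-1/2}}{(\kappa|x|)^{1/2}}\,|e_{\ell\pm m}|^2\leq C\kappa^{-2}\|\psi\|_\kappa^2\leq\frac C\Lambda,
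\]
where we used \eqref{bessel} on dyadic annuli. The disk $B_{3m}$ also contributes $O(1/\Lambda)$. Indeed, $\int_{B_{3m}}|x|^{-1}|e_{\ell\pm m}|^2$ is bounded: for $r\geq m/2$ this follows from \eqref{bessel}, and for $r\leq m/2$ the bound $|J_n(r)|\leq(r/2)^{|n|}/|n|!$ shows that $e_{\ell\pm m}$ is exponentially small in $m$.

For $3m\leq r\leq1/\kappa$ we use \eqref{debye}. Put $\phi=\Phi_m-\ell\pi/2$ and $\phi_0=\Phi_0-\ell\pi/2$. Up to the error terms, the radial factors of $e_\ell$ are $\sqrt{2/(\pi r)}(\cos\phi_0,\sin\phi_0)$, and those of both $e_{\ell+m}$ and $e_{\ell-m}$ are $\sqrt{2/(\pi r)}(\cos\phi,\sin\phi)$. The error terms contribute $O(1/\Lambda)$ to $M$, because $\int_{3m}^\infty m r^{-2}\,dr=1/3$. We obtain
\begin{equation}\label{Mint}
M=\frac{8A^2}{\pi\kappa}\int_{3m}^{1/\kappa}\begin{pmatrix}w_1&w_2\\w_2&w_1\end{pmatrix}\frac{dr}r+O(1/\Lambda),
\end{equation}
where
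\begin{align*}
w_2&=\cos^2\phi_0\cos^2\phi+\sin^2\phi_0\sin^2\phi+2\gamma\cos\phi_0\sin\phi_0\cos\phi\sin\phi,\\
w_1&=w_2+(\cos^2\phi_0+\gamma\sin^2\phi_0)\cos^2\phi+(\sin^2\phi_0+\gamma\cos^2\phi_0)\sin^2\phi .
\end{align*}
Equivalently,
\begin{align*}
w_1&=\frac{2+\gamma}2+\frac12\cos2(\phi-\phi_0)+\frac{1-\gamma}2\cos2(\phi+\phi_0),\\
w_2&=\frac12+\frac{1+\gamma}4\cos2(\phi-\phi_0)+\frac{1-\gamma}4\cos2(\phi+\phi_0).
\end{align*}
The function $r(\phi+\phi_0)'=r+\sqrt{r^2-m^2}$ is increasing and larger than $1$. An integration by parts shows that the integral of $\cos2(\phi+\phi_0)$ against $dr/r$ is $O(1)$.

Since $m$ is even, $\cos2(\phi-\phi_0)=\cos2\vartheta$ with
\[
\vartheta(r)=\sqrt{r^2-m^2}-r+m\arcsin\frac mr,\qquad -r\vartheta'(r)=r-\sqrt{r^2-m^2}\in\Big[\frac{m^2}{2r},\frac{m^2}r\Big].
\]
On $[3m,m^2]$ the function $-r\vartheta'$ is decreasing and at least $1/2$, so the integral of $\cos2\vartheta$ against $dr/r$ over this interval is again $O(1)$. For $r\geq m^2$ we use $0\leq\vartheta\leq m^2/r$, which holds because $\vartheta\to0$ at infinity. It gives $\int_{m^2}^\infty(1-\cos2\vartheta)\,dr/r=O(1)$. As $\log m=\Lambda/4+O(1)$, we find
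\[
\int_{3m}^{1/\kappa}\frac{dr}r=\frac34\Lambda+O(1),\qquad \int_{3m}^{1/\kappa}\cos2(\phi-\phi_0)\,\frac{dr}r=\frac12\Lambda+O(1).
\]
By \eqref{prof}, the prefactor in \eqref{Mint} is $(16+o(1))/((3+\gamma)\Lambda)$. Therefore
\[
M\to4\begin{pmatrix}\alpha&\beta\\ \beta&\alpha\end{pmatrix},\qquad \alpha=\frac{8+3\gamma}{2(3+\gamma)},\qquad \beta=\frac{4+\gamma}{2(3+\gamma)} .
\]
Note that $\alpha+\beta=2$ and $\alpha-\beta=(2+\gamma)/(3+\gamma)<1$.

\medskip\noindent{\bf Step 3. Linear instability.}
By Steps 1 and 2, $\det(1-MG(z))$ converges, locally uniformly in the upper half-plane, to
\[
\mathcal D(z)=\frac{(\sqrt{1-z}-\alpha)(\sqrt{1+z}-\alpha)-\beta^2}{\sqrt{1-z}\,\sqrt{1+z}} .
\]
For $z=iy$ with $y>0$, let $s=\rea\sqrt{1+iy}$, so that $s>1$ and $y=2s\sqrt{s^2-1}$. The numerator of $\mathcal D(iy)$ equals $2s^2-2\alpha s+\alpha^2-\beta^2-1$. At $s=1$ this polynomial takes the value $(1-\alpha-\beta)(1-\alpha+\beta)<0$. Thus there is a unique $y_\gamma>0$ such that
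\begin{equation}\label{root}
\big|\sqrt{1+iy_\gamma}-\alpha\big|=\beta,
\end{equation}
and $\mathcal D(iy_\gamma)=0$. Since $\mathcal D\not\equiv0$, Hurwitz's theorem provides a zero $z=iy_\gamma+o(1)$ of $\det(1-MG(z))$. The corresponding solution \eqref{mode} grows at rate $\kappa^2\ima z$, and it lies in every Sobolev space by elliptic regularity. Different values of $m$ give orthogonal solutions, and there are at least $\frac14\kappa^{-1/4}$ such values. This proves (ii).

\medskip\noindent{\bf Step 4. Orbital instability.}
We now fix $\psi$ and follow the classical passage from linear to nonlinear instability, see e.g.\ \cite{SS}. We regard $H^2$ as a real Hilbert space. Since it is an algebra, the full equation for $v$ reads
\[
\partial_tv=\Lc v+F(v),\qquad \Lc=-iH_\kappa+\mathcal B,\qquad \mathcal Bv=i(V_1v+V_2\overline v),
\]
where $F$ is locally Lipschitz and $\|F(v)\|_{H^2}\leq C\|v\|_{H^2}^2$ on the unit ball.

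We claim that $e^{\Lc}-e^{-iH_\kappa}$ is compact. By Duhamel's formula, it suffices to show that $v\mapsto\mathcal Be^{-isH_\kappa}v$ is compact from $H^2$ to $L^2([0,1];H^2)$. By density we may assume that $V_1,V_2\in C_c^\infty$. On frequencies $|\xi|\leq K$ the map is Hilbert--Schmidt. On frequencies $|\xi|>K$ its norm is $O(K^{-1/2})$, by the local smoothing estimate \cite{CS} for the symbols $(|\xi|\mp1)^2$. The claim follows.

The spectrum of the complexification of $e^{\Lc}$ outside the closed unit disk thus consists of isolated eigenvalues of finite multiplicity. It is not empty, by (ii). Let $e^\mu>1$ be the spectral radius, so that $\|e^{t\Lc}\|\leq Ce^{3\mu t/2}$ for $t\geq0$. An eigenspace of $e^{\Lc}$ for an eigenvalue of modulus $e^\mu$ is finite-dimensional and invariant under $e^{t\Lc}$. It therefore contains an eigenvector of $\Lc$. The real and imaginary parts of this vector span an invariant space $Y\subset H^2$ on which
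\[
C^{-1}e^{\mu t}\|v_0\|_{H^2}\leq\|e^{t\Lc}v_0\|_{H^2}\leq Ce^{\mu t}\|v_0\|_{H^2}.
\]
Take $v(0)=\eps v_0$ with $v_0$ a unit vector of $Y$. Duhamel's formula and a continuity argument give
\[
\|v(t)-\eps e^{t\Lc}v_0\|_{H^2}\leq C(\eps e^{\mu t})^2
\]
as long as $\eps e^{\mu t}\leq\rho$, where $\rho>0$ is small and independent of $\eps$.

The orbit $\{e^{is}\psi(\cdot-y)\}$ is a closed smooth submanifold of $L^2$. Its tangent space at $\psi$ is spanned by $i\psi,\partial_1\psi,\partial_2\psi$. These vectors are fixed by $e^{t\Lc}$, so the tangent space meets $Y$ only at $0$. At the time when $\eps e^{\mu t}=\rho$, the $L^2$ distance from $\psi+v(t)$ to the orbit is therefore at least $c\rho-C\rho^2$. Choosing $\rho$ small and letting $\eps\to0$ proves (iii).
\end{proof}

\section{Symmetry of the ground states}\label{S3}

For $\omega=\kappa^2>0$ we introduce the least action
\begin{equation}\label{action}
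\Ac(\omega)=\inf_{u\in H^1\setminus\{0\}}\frac{\|u\|_\kappa^4}{2\int W(u)} .
\end{equation}
The norm $\|\cdot\|_\kappa$ is translation invariant and equivalent to that of $H^1$. By concentration-compactness \cite{Lions}, normalized optimizing sequences are relatively compact up to translations, and the infimum is attained. An optimizer with $\|u\|_\kappa^2=\int W(u)$ solves \eqref{stat}. The function $\sqrt{\Ac}$ is concave, hence continuous.

\subsection{Ground states of small mass}

\begin{lemma}[\textbf{Least action at small frequency}]\label{lem:knapp}\mbox{}\\
We have $\Ac(\omega)\geq c\min\{\omega^{5/4},\omega\}$ for all $\omega>0$. For $\kappa\leq1/4$ we have $\Ac(\kappa^2)\leq C\kappa^{5/2}$ and, uniformly in $n\in\Z$,
\begin{equation}\label{sector}
\int W(u)\leq C\kappa^{-7/3}\Lambda^{2/3}\|u\|_\kappa^4\qquad\text{for all }u\in\Hc_n .
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa\geq1/4$ we have $\|u\|_\kappa^2\geq c(\|\nabla u\|^2+\omega\|u\|^2)$, and \eqref{GN} gives $\Ac(\omega)\geq c\omega$. Let now $\kappa\leq1/4$. We apply the Stein--Tomas inequality \cite[Chapter~IX]{Stein} on each circle $|\xi|=k\in I$, and Cauchy--Schwarz in $k$. This gives $\|u^\flat\|_{L^6}\leq C\kappa^{-1/2}\|u\|_\kappa$ for every $u\in H^1$. Since $\|u^\sharp\|_{H^1}\leq C\|u\|_\kappa$, we get
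\[
\int|u|^4\leq\|u\|\,\|u\|_{L^6}^3\leq C\kappa^{-5/2}\|u\|_\kappa^4,
\]
which proves the lower bound.

For the upper bound, take $0\neq\zeta\in C_c^\infty(\R^2)$ and set
\[
f(x)=e^{ix_1}\zeta(\kappa x_1,\sqrt\kappa\,x_2),\qquad u=(D+1)(f,0).
\]
Then $u_1=f$ and $(D-1)u=(-\Delta f-f,0)$. Hence $\|u\|_\kappa^2\leq C\kappa^{1/2}$ and $\int W(u)\geq c\kappa^{-3/2}$.

If $u\in\Hc_n$, then \eqref{bessel} and \eqref{CS} give $|u^\flat|^2\leq C\kappa^{-1}|x|^{-2/3}\|u\|_\kappa^2$. By H\"older's inequality and \eqref{rank},
\[
\int\frac{|u^\flat|^2}{|x|^{2/3}}\leq\Big(\int\frac{|u^\flat|^2}{|x|}\Big)^{2/3}\|u^\flat\|^{2/3}\leq C\Lambda^{2/3}\kappa^{-4/3}\|u\|_\kappa^2 .
\]
Together with $\|u^\sharp\|_{L^4}\leq C\|u\|_\kappa$, this proves \eqref{sector}.
\end{proof}

The next lemma is the duality between energy and action, known for scalar equations from \cite{DST}.

\begin{lemma}[\textbf{Energy and action}]\label{lem:dual}\mbox{}\\
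For $0<N<N_*$,
\begin{equation}\label{dual}
E(N)=\inf_{\omega>0}\big(\Ac(\omega)-\omega N\big)<0 .
\end{equation}
The ground states of mass $N$ are exactly the optimizers of \eqref{action} with mass $N$, for the values of $\omega$ that achieve this infimum. They solve \eqref{stat} with the same $\omega$.
\end{lemma}

\begin{proof}
If $\|u\|^2=N$ and $\omega=\kappa^2$, then
\begin{equation}\label{nehari}
\Ec(u)+\omega N=\|u\|_\kappa^2-\frac12\int W(u)\leq\frac{\|u\|_\kappa^4}{2\int W(u)},
\end{equation}
with equality if and only if $\|u\|_\kappa^2=\int W(u)$. The right side is unchanged when $u$ is multiplied by a constant. Hence $E(N)\leq\Ac(\omega)-\omega N$ for all $\omega$, and this is negative for small $\omega$ by Lemma \ref{lem:knapp}. Conversely, if $\Ec(u)<0$, equality holds in \eqref{nehari} for some $\omega>0$, and then $\Ec(u)\geq\Ac(\omega)-\omega N$. This proves \eqref{dual}. The other statements are the cases of equality in these two arguments.
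\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:break}]
Choosing for $\omega$ a small multiple of $N^4$ in \eqref{dual} gives $E(N)\leq-cN^5$, by Lemma \ref{lem:knapp}. Let $\psi$ be a ground state and $\omega=\kappa^2$ its frequency. Then $\Ac(\omega)<\omega N$. For small $N$, the lower bound in Lemma \ref{lem:knapp} forces $\omega\leq CN^4$, whence $E(N)\geq-\omega N\geq-CN^5$. Since $\psi$ and its translates optimize \eqref{action}, they satisfy $\int W(\psi)\geq c\kappa^{-5/2}\|\psi\|_\kappa^4$. As $7/3<5/2$, this is incompatible with \eqref{sector} when $N$ is small.
\end{proof}

\subsection{Ground states close to collapse}

\begin{proof}[Proof of Theorem \ref{thm:coll}]
Put $\eps=(1+\omega)^{-1/2}$ and $u(x)=\eps\psi(\eps x)$. Then $\Ac(\omega)=\eps^{-2}s(\gamma,\eps)$, where
\[
s(\gamma,\eps)=\inf_{u\neq0}\frac{q_\eps(u)^2}{2\int W(u)},\qquad q_\eps(u)=\|\nabla u\|^2+\|u\|^2-2\eps\langle u,Du\rangle .
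\]
We normalize optimizers by $q_\eps(u)=\int W(u)$. They are then the non-zero critical points of
\[
\mathcal I_{\gamma,\eps}(u)=q_\eps(u)-\frac12\int W(u)
\]
with the least critical value, and this value is $s(\gamma,\eps)$. By \eqref{GN}, $s(\gamma,0)=N_*$.

\medskip\noindent{\bf Step 1. Reduction to the spin direction.}
For $(\gamma,\eps)=(1,0)$, the inequality $|\nabla|u||\leq|\nabla u|$ and the uniqueness of $Q$ show that the optimizers form the manifold
\[
\Mc=\left\{Q(\cdot-y)\xi:\ y\in\R^2,\ \xi\in\C^2,\ |\xi|=1\right\}.
\]
By the compactness of optimizing sequences, all optimizers are close to $\Mc$ in $H^1$ when $(\gamma,\eps)$ is close to $(1,0)$.

The Hessian of $\mathcal I_{1,0}$ at $Q\xi$ is given by $L_+=-\Delta+1-3Q^2$ in the direction $\R\xi$, and by $L_-=-\Delta+1-Q^2$ in the three other real directions. We have $\ker L_+=\operatorname{span}\{\partial_1Q,\partial_2Q\}$ and $\ker L_-=\R Q$, see \cite{Kwong,Wein85}. Thus the kernel of the Hessian is the tangent space of $\Mc$, and the Lyapunov--Schmidt reduction applies \cite[Chapter~2]{AM}. For $(\gamma,\eps)$ near $(1,0)$, there is a unique $u_\xi$ near $Q\xi$ such that both $u_\xi-Q\xi$ and the $H^1$ gradient of $\mathcal I_{\gamma,\eps}$ at $u_\xi$ have the following property: the first is normal to $\Mc$ at $Q\xi$, and the second is tangent to it. The function $u_\xi$ depends smoothly on $(\xi,\gamma,\eps)$. The critical points of $\mathcal I_{\gamma,\eps}$ near $\Mc$ are the translates of those $u_\xi$ for which $\xi$ is a critical point of
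\[
d(\xi,\gamma,\eps)=\mathcal I_{\gamma,\eps}(u_\xi).
\]
Consequently $s(\gamma,\eps)=\min_\xi d$, and the optimizers are the translates of the $u_\xi$ with $\xi$ minimizing $d$.

By uniqueness, $\xi\mapsto u_\xi$ intertwines the symmetries. Phases, rotations and $\mathcal P$ act on $\xi$ by $e^{it}$, $\diag(1,e^{it})$ and $\sigma_1$. The map $u\mapsto u(-\,\cdot)$ fixes $Q\xi$ and changes $\eps$ to $-\eps$, so $d$ is even in $\eps$. For $\gamma=1$ the group \eqref{quat} acts transitively on the unit sphere, so $d(\xi,1,\eps)$ does not depend on $\xi$.

\medskip\noindent{\bf Step 2. Selection of the spin direction.}
We can write $d(\xi,\gamma,\eps)=s(1,\eps)+(\gamma-1)h(\xi,\gamma,\eps)$ with $h$ smooth, and
\[
h(\xi,1,0)=\partial_\gamma\mathcal I_{\gamma,0}(Q\xi)\big|_{\gamma=1}=-2a_*|\xi_1\xi_2|^2 .
\]
By symmetry, $h$ is determined by its values at $\xi=(\cos t,\sin t)$, and it is even about $t=0$ and about $t=\pi/4$. As a function of $t$ it is $C^2$-close to $-\frac{a_*}2\sin^22t$, whose critical points $0$ and $\pi/4$ are non-degenerate. Hence $h$ is strictly decreasing on $[0,\pi/4]$ for all $(\gamma,\eps)$ near $(1,0)$.

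For $\gamma<1$, the minimum of $d$ is therefore attained only at $\xi=(1,0)$, up to phases and $\sigma_1$. This vector is fixed by the rotations, so $u_\xi\in\Hc_0$. For $\gamma>1$, it is attained only at $\xi=(1,1)/\sqrt2$, up to phases and rotations. This vector is fixed by $\sigma_1$, so $\mathcal Pu_\xi=u_\xi$. For $\gamma=1$ every $\xi$ is minimizing, and all $u_\xi$ are images of $u_{(1,0)}$ under \eqref{quat}.

In each case $s(\gamma,\cdot)$ is a smooth even function, with derivatives bounded uniformly in $\gamma$. We write
\begin{equation}\label{exp}
s(\gamma,\eps)=N_*+s_2(\gamma)\eps^2+s_4(\gamma)\eps^4+O(\eps^6).
\end{equation}
The coefficients are continuous at $\gamma=1$, because both choices of $\xi$ give the same value there.

\medskip\noindent{\bf Step 3. The coefficients at $\gamma=1$.}
With the covariant gradient $\nabla_\eps=(-i\partial_j-\eps\sigma_j)_{j=1,2}$ we have
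\begin{equation}\label{cov}
q_\eps(u)=\|\nabla_\eps u\|^2+(1-2\eps^2)\|u\|^2 .
\end{equation}
For $u=(f_1,if_2e^{i\theta})\in\Hc_0$, a computation in polar coordinates gives
\begin{equation}\label{polar}
|\nabla_\eps u|^2=|f_1'+\eps f_2|^2+|f_2'-\eps f_1|^2+\Big|\frac{f_2}r-\eps f_1\Big|^2+\eps^2|f_2|^2 .
\end{equation}
The sum of the first two terms is at least $|\nabla|u||^2$. We also recall from \eqref{GN} that, for $\lambda>0$,
\begin{equation}\label{GN2}
\big(\|\nabla\rho\|^2+\lambda\|\rho\|^2\big)^2\geq2\lambda a_*\int\rho^4,
\end{equation}
with equality for $\rho\geq0$, $\rho\not\equiv0$, exactly at the multiples of translates of $Q(\sqrt\lambda\,\cdot)$.

Consider the optimizer $u=u_{(1,0)}=(Q,0)+\eps u^{(1)}+O(\eps^2)$. Differentiating its equation in $\eps$ gives $L_-u_2^{(1)}=-2i(\partial_1+i\partial_2)Q$. Since $L_-(x_jQ)=-2\partial_jQ$ and $u\in\Hc_0$, we obtain $u_2^{(1)}=i(x_1+ix_2)Q$. Thus $\|u_2\|^2=\eps^2(\|xQ\|^2+o(1))$ and, by \eqref{polar},
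\[
q_\eps(u)\geq\|\nabla|u|\|^2+(1-2\eps^2)\|u\|^2+\eps^4\big(\|xQ\|^2+o(1)\big).
\]
Both $\|\nabla|u|\|^2+\|u\|^2$ and $\int|u|^4$ tend to $2a_*$. Squaring and using \eqref{GN2}, we find
\[
s(1,\eps)\geq a_*(1-2\eps^2)+\eps^4\big(\|xQ\|^2+o(1)\big).
\]
For the reverse inequality take $f_1=\rho\cos\eps r$ and $f_2=\rho\sin\eps r$, with $\rho=Q(\sqrt{1-2\eps^2}\,\cdot)$. Then \eqref{polar} equals $|\rho'|^2+\rho^2\big(\eps^4r^2+O(\eps^6r^4)\big)$. We conclude that
\begin{equation}\label{coef}
s_2(1)=-2a_*,\qquad s_4(1)=\|xQ\|^2>0 .
\end{equation}

\medskip\noindent{\bf Step 4. From the frequency to the mass.}
Let $F(\omega)=\Ac(\omega)-N_*\omega$ and $F_\infty=N_*+s_2(\gamma)$. By \eqref{exp}, for large $\omega$,
\[
F(\omega)=F_\infty+\frac{s_4(\gamma)}{1+\omega}+O(\omega^{-2}),\qquad F''(\omega)=\frac{2s_4(\gamma)}{(1+\omega)^3}+O(\omega^{-4}).
\]
By \eqref{coef}, there is $\omega_0$ such that, for all $\gamma$ near $1$, Step 2 applies on $[\omega_0,\infty)$ and $F$ is strictly convex there. We claim that, for some $c>0$ and all $\gamma$ near $1$,
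\begin{equation}\label{gap}
F\geq F_\infty+c\quad\text{on }(0,\omega_0].
\end{equation}

Assume first that $\gamma=1$, so that $F_\infty=-a_*$. For $\omega\leq1$ we have $F(\omega)>-a_*$ because $\Ac>0$. For $\omega>1$ we use
\[
\|u\|_\kappa^2=\|\nabla_1u\|^2+(\omega-1)\|u\|^2,\qquad |\nabla_1u|\geq|\nabla|u||,
\]
where $\nabla_1$ stands for $\nabla_\eps$ at $\eps=1$. With \eqref{GN2}, this gives $\Ac(\omega)\geq a_*(\omega-1)$. If equality held, an optimizer $u$ would vanish nowhere and $\nu=u/|u|$ would satisfy $\partial_j\nu=i\sigma_j\nu$ for $j=1,2$. Then $[\sigma_1,\sigma_2]\nu=2i\sigma_3\nu=0$, which is absurd. Hence $F>-a_*$ on $(0,\infty)$. Since $F$ is continuous and $F(\omega)\to0$ as $\omega\to0$, we obtain \eqref{gap} for $\gamma=1$. As $\gamma\to1$, the quantities $\Ac$, $N_*$ and $F_\infty$ converge to their values at $\gamma=1$, uniformly on $(0,\omega_0]$. This proves the claim.

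By Lemma \ref{lem:dual}, $E(N)$ is the infimum of $F(\omega)+(N_*-N)\omega$. When $N_*-N$ is small, the minimum over $[\omega_0,\infty)$ is attained at a single point and equals
\[
F_\infty+2\sqrt{s_4(\gamma)(N_*-N)}+O(N_*-N).
\]
By \eqref{gap} it is the global minimum. With \eqref{coef} this gives \eqref{law}. Moreover, all ground states of mass $N$ have the same frequency $\omega\geq\omega_0$, and Step 2 yields the classification in (i)--(iii).

Finally, for $\gamma<1$ the set of ground states consists of two orbits under phases and translations, exchanged by $\mathcal P$. They are at positive distance from each other, because $\|\psi_1\|$ takes different values on them. Their union is stable by \cite{Inui}, and solutions are continuous in $H^1$. Each of the two orbits is therefore stable.
\end{proof}

\end{document}
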